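# Sharp size bounds for transfer function realizations on the bidisk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a rational iso-inner matrix function of bidegree $(d_1,d_2)$ on the bidisk has an isometric realization of dimension $d_1d_2+d_1+d_2$, and that this is best possible for every bidegree. We then remove the boundary hypothesis: every rational Schur function has a contractive realization of dimension at most $4d_1d_2$, whatever its matrix size. The order $d_1d_2$ is necessary even for scalar polynomials. In three variables we exhibit a polynomial in the Schur–Agler class with no finite-dimensional contractive realization. These results answer two questions of Knese.

## 1. Introduction

A *rational Schur function* is a rational holomorphic map $S:\mathbb D^2\to\mathbb C^{M\times N}$ with $\|S\|\le1$. It is *iso-inner* if $S^*S=I$ almost everywhere on $\mathbb T^2$, and *inner* if also $M=N$. A *realization of size* $(r_1,r_2)$ is a formula
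$$S(z)=T_{11}+T_{12}\Delta(z)\,(I-T_{22}\Delta(z))^{-1}T_{21},\qquad \Delta(z)=z_1I_{r_1}\oplus z_2I_{r_2}.$$
Its *dimension* is $r_1+r_2$. It is contractive, isometric or unitary if the matrix $T=(T_{ij})$ is. The same definitions apply in more variables. A realization can always be enlarged by adding an identity block to $T_{22}$.

Write all minors of $S$, including the empty minor $1$, as $m_I/m_\emptyset$, where the polynomials $m_I$ have no common factor. Up to sign, these are the Plücker coordinates of the graph of $S$. The *bidegree* of $S$ is $(d_1,d_2)$, where $d_j=\max_I\deg_{z_j}m_I$. Thus $d_j$ is the generic, and the largest, McMillan degree of the slices of $S$ in the variable $z_j$. Every realization has $r_j\ge d_j$. We assume $d_1,d_2\ge1$ throughout.

### Known results

Kummert [Ku89] proved that a rational inner function has a unitary realization of size $(d_1,d_2)$. Knese's main theorem [Kn, Theorem 1.1] gives every rational iso-inner function a finite isometric realization. His construction has $r_1=d_1$, and he asks whether it also has $r_2=d_2$ [Kn, Question 8.2].

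Every rational Schur function has a finite contractive realization [Kn, Theorem 1.3]. Earlier work includes Kummert's synthesis procedure for passive networks [Ku90] and the strictly contractive case [GKVW]. Knese's proof uses Dritschel's two-variable Fejér–Riesz theorem [Dr], whose proof was repaired in 2026 by Dritschel, Klep, McCullough and Volčič [DKMV]. That factorization admits no degree bound ([Sch]; see [DKMV, §1]), so it gives no control of the size. Baran, Pikul, Woerdeman and Wojtylak [BPWW] recently extended the existence statement to related function classes. Outside the inner case, I know of no earlier determination of the size required, even in order of magnitude.

In three or more variables, a rational function in the Schur–Agler class has a finite contractive realization if it is iso-inner [Kn, Theorem 7.2]. The same holds if it is regular on the closed polydisk with Agler norm less than one [GKVW]. Knese asks whether it holds at Agler norm one [Kn, Question 7.4].

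### New results

**Theorem A.** *Let $S$ be an $M\times N$ rational iso-inner function of bidegree $(d_1,d_2)$.*

1. *$S$ has an isometric realization of size $(d_1,(d_1+1)d_2)$.*
2. *If $k=M-N\ge1$, then $S$ also has an isometric realization of size $(kd_1,kd_2)$.*
3. *The dimension $d_1d_2+d_1+d_2$ in part 1 is optimal for every $(d_1,d_2)$. Size $(d_1,d_2)$ is attainable for all $M\times N$ iso-inner functions if and only if $M-N\le1$.*

**Theorem B.** *Every rational Schur function of bidegree $(d_1,d_2)$ has a contractive realization of size $(d_1,(4d_1-1)d_2)$. If $\min(M,N)=1$, it has one of size $(d_1,(3d_1-1)d_2)$.*

**Theorem C.** *For all $m,n\ge1$ there is a scalar polynomial of bidegree at most $(6m,4n)$, with supremum norm less than $1$ on $\mathbb D^2$, all of whose contractive realizations have dimension at least $mn$.*

Order the variables so that $d_1\le d_2$. The worst-case minimal dimension over functions of bidegree at most $(d_1,d_2)$ is then as follows.

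| Class | Lower bound | Upper bound |
|---|---|---|
| inner (Kummert) | $d_1+d_2$ | $d_1+d_2$ |
| iso-inner | $d_1d_2+d_1+d_2$ | $d_1d_2+d_1+d_2$ |
| matrix Schur | $d_1d_2+d_1+d_2$ | $4d_1d_2$ |
| scalar Schur | $\lfloor d_1/6\rfloor\lfloor d_2/4\rfloor$ | $3d_1d_2$ |

We do not determine the best constants in the last two rows. Without contractivity, Horner's rule realizes any scalar polynomial in dimension $d_1+d_2$. The quadratic growth in Theorem C is therefore caused by contractivity alone.

The *Agler norm* of $S$ is $\sup\|S(Z)\|$, taken over commuting tuples $Z$ of strict contractions.

**Theorem D.** *There is a scalar polynomial in three variables, of Agler norm one, with no finite-dimensional contractive realization.*

Theorems A and D answer both of Knese's questions negatively.

The upper bounds in Theorems A(1) and B follow Kummert's scheme of realizing one variable at a time. The new ingredients are a degree count using vector bundles on $\mathbb P^1$, and a rational solution, with few poles, of the Riccati equation for $S\oplus S$. That solution comes from writing $-1$ as a norm on the spectral curve, in the spirit of Hilbert [Hi]. Theorems C and D combine the rescaling idea of [Re, Sch] with restrictions on polynomials having no zeros in the polydisk.

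## 2. Tools

### Quoted results

**(F1)** A one-variable rational Schur function of McMillan degree $r$ has a contractive realization of size $r$. It can be taken isometric if the function is iso-inner. This is the bounded real lemma [AV].

**(F2)** [Kn, Theorem 2.1 and its proof.] A function $S$ on $\mathbb D^n$ has a contractive realization of size $(r_1,\dots,r_n)$ if and only if
$$I-S(w)^*S(z)=F_0(w)^*F_0(z)+\sum_{j=1}^n(1-\bar w_jz_j)F_j(w)^*F_j(z)$$
for matrix functions $F_0,\dots,F_n$, where $F_j$ has $r_j$ rows for $j\ge1$. Isometric realizations correspond to $F_0=0$. Given $T$, one may take
$$F_0=(I-T^*T)^{1/2}\begin{pmatrix}I\\ \Delta(I-T_{22}\Delta)^{-1}T_{21}\end{pmatrix}.$$
In particular, applying a disk automorphism to one variable does not change the attainable sizes.

**(F3)** (Matrix Fejér–Riesz; see [Kn, §10].) A matrix Laurent polynomial that is positive semidefinite on $\mathbb T$, with determinant not identically zero, equals $G^*G$ on $\mathbb T$ for a square polynomial $G$ invertible on $\mathbb D$.

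**(F4)** (Kummert; [Kn, Theorems 1.4 and 9.4].) A rational inner function $\Phi$ on $\mathbb D^2$ has a unitary realization whose size is the bidegree of $\det\Phi$.

**(F5)** (Witt [Wi].) Let $\sigma$ be a fixed-point-free antiholomorphic involution of a compact connected Riemann surface. Then some meromorphic function $f$ satisfies $f\cdot\overline{f\circ\sigma}=-1$.

We also use two closure properties. The functions having a contractive realization of a given size are closed under pointwise limits, since the contractions $T$ form a compact set. The sums of squares of real polynomials of bounded degree form a closed cone.

### Bundles on the projective line

Let $K=\mathbb C(\lambda)$. For $a\in\mathbb P^1$, let $\mathcal O_a\subset K$ be the ring of functions regular at $a$. A *bundle* $\mathcal E$ in a finite-dimensional $K$-space $V$ is a family of full $\mathcal O_a$-lattices $\mathcal E_a\subset V$, all but finitely many of which share a basis. Its degree is
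$$\deg\mathcal E=-\sum_a\operatorname{ord}_a\det(\text{a basis of }\mathcal E_a).$$
Sums, intersections and images are taken at each $a$. The trivial bundle in $K^n$ is $\mathcal O^n$. The following facts are standard.

- Degree is additive in exact sequences and changes sign under duality.
- If $\mathcal E'\subset\mathcal E$ have equal rank, then $\deg\mathcal E-\deg\mathcal E'$ is the index $[\mathcal E:\mathcal E']=\sum_a\dim_{\mathbb C}\mathcal E_a/\mathcal E'_a$.
- A bundle of any rank contained in $\mathcal O^n$ has degree at most $0$.

Given bundles $\mathcal E,\mathcal E'$ in $V,V'$ and a linear map $R:V\to V'$, define the *number of poles* of $R$ by
$$\operatorname{pol}R=[\mathcal E:\mathcal E\cap R^{-1}\mathcal E']=[R\mathcal E+\mathcal E':\mathcal E'].$$
By the Smith form, the contribution $\operatorname{pol}_aR$ of a point $a$ is the largest pole order of a minor of $R$ in bases of $\mathcal E_a$ and $\mathcal E'_a$. Projection onto $V$ gives
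$$\deg\big((\mathcal E\oplus\mathcal E')\cap\operatorname{graph}R\big)=\deg\mathcal E-\operatorname{pol}R.\tag{1}$$
For trivial bundles, $\operatorname{pol}R$ is the McMillan degree.

For a matrix over $K$ put $R^*(\lambda)=R(1/\bar\lambda)^*$. On $\mathbb T$ this is the usual adjoint. The *conjugate dual* of a bundle $\mathcal X$ in $K^d$ is
$$\mathcal X^\dagger_a=\{\xi:\ x^*\xi\in\mathcal O_a\text{ for all }x\in\mathcal X_{1/\bar a}\}.$$
It has degree $-\deg\mathcal X$. "Generic $\lambda$" means all but finitely many $\lambda\in\mathbb T$.

## 3. A realization criterion

Let $S$ be a rational Schur function. Put $\lambda=z_2$, $s=(1+z_1)/(1-z_1)$ and $d=d_1$. For generic $\lambda$, the slice $s\mapsto S(s,\lambda)$ is bounded by one on the right half-plane. Hence $S$ is proper in $s$ and has a minimal realization over $K$:
$$S(s)=D+CF_s,\qquad F_s=(sI-A)^{-1}B,\qquad A\in K^{d\times d}.$$
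For generic $\lambda$ this realization is controllable and observable, and the spectrum of $A(\lambda)$ lies in the open left half-plane. Let $W$ be the $K$-space of solutions $(u,y,x,v)$ of
$$v=Ax+Bu,\qquad y=Cx+Du.\tag{2}$$

For $\alpha>0$ set
$$\mathcal E^\alpha=\mathcal O^{N+M}\cap\operatorname{graph}S(\alpha),\qquad \mathcal X^\alpha=\{F_\alpha u:(u,y)\in\mathcal E^\alpha\}.$$
By (1), $\deg\mathcal E^\alpha\ge-d_2$. Every image of $\mathcal E^\alpha$ also has degree at least $-d_2$, because the kernel has degree at most $0$.

Fix disjoint infinite sets $\Omega,\Omega'\subset(0,\infty)$. Define the *state bundle*
$$\mathcal X=\sum_{\alpha\in\Omega}\mathcal X^\alpha.$$
Define $\mathcal X'$ in the same way from $\Omega'$ and the transposed realization of $S^t$.

**Lemma 1.** *$\mathcal X$ and $\mathcal X'$ are bundles in $K^d$, each equal to a finite subsum. They satisfy*
$$\deg\mathcal X\ge-d_1d_2,\qquad \deg\mathcal X+\deg\mathcal X'\le0.$$
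*If $N=1$ and $\Omega$ avoids a certain finite set, then $\deg\mathcal X=-d_1d_2$.*

*Proof.* First replace $\Omega,\Omega'$ by finite subsets with at least $d$ elements. By controllability, the ranges of any $d$ of the $F_\alpha$ span $K^d$. Choose $\alpha_1,\dots,\alpha_k$, with $k\le d$, so that the spaces $V_j=\sum_{i\le j}\operatorname{ran}F_{\alpha_i}$ increase strictly to $K^d$. The image of $\mathcal X\cap V_j$ in $V_j/V_{j-1}$ contains a full-rank image of $\mathcal E^{\alpha_j}$, so its degree is at least $-d_2$. Adding gives $\deg\mathcal X\ge-d_1d_2$, and likewise for $\mathcal X'$.

Take generators $x=F_\alpha u$ of $\mathcal X_a$ and $x'=(\beta I-A^t)^{-1}C^tu'$ of $\mathcal X'_a$, with outputs $y$ and $y'$. The resolvent identity gives
$$(\alpha-\beta)\,x'^tx=y'^tu-u'^ty\in\mathcal O_a.$$
So $\mathcal X'$ lies in the dual of $\mathcal X$, and $\deg\mathcal X+\deg\mathcal X'\le0$. The degrees of the finite subsums are therefore bounded above. A subsum of maximal degree is the whole sum.

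If $N=1$, write $S=Q/p$ in lowest terms in the variables $s,\lambda$. In controller form, $F_s=(1,s,\dots,s^{d-1})^t/p$. For all but finitely many $\alpha$, the entries of $(p,Q)(\alpha,\cdot)$ are coprime and have maximal degree $d_2$. Then $\mathcal E^\alpha=\mathcal L\cdot(p,Q)(\alpha,\cdot)$, where $\mathcal L_a=\mathcal O_a$ for finite $a$ and $\mathcal L_\infty=\lambda^{-d_2}\mathcal O_\infty$. Since Vandermonde matrices are invertible, $\mathcal X=\mathcal L^{\oplus d}$, which has degree $-d_1d_2$. ∎

Put $\mathcal W=W\cap(\mathcal O^{N+M}\oplus\mathcal X\oplus\mathcal X)$. Fix $\alpha\in\Omega$ such that the $\mathcal X^\beta$ with $\beta\in\Omega\setminus\{\alpha\}$ already generate $\mathcal X$. The map $(u,y,x,v)\mapsto v-\alpha x$ sends $(u,y,F_\beta u,\beta F_\beta u)$ to $(\beta-\alpha)F_\beta u$. It therefore maps $\mathcal W$ onto $\mathcal X$. Its kernel is $\{(u,y,F_\alpha u,\alpha F_\alpha u):(u,y)\in\mathcal E^\alpha\}$. Hence
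$$\deg\mathcal W\ge\deg\mathcal X-d_2.\tag{3}$$
Since $S(\alpha,\cdot)$ has no poles in $\mathbb D$, it also follows that
$$(u,y,x,v)\mapsto(u,v-\alpha x)\ \text{ is an isomorphism }\ \mathcal W_a\to\mathcal O_a^N\oplus\mathcal X_a\quad(a\in\mathbb D).\tag{4}$$

**Proposition 2.** *Let $X=X^*\in K^{d\times d}$. Suppose that, for generic $\lambda$, all complex solutions of (2) satisfy*
$$|u|^2-|y|^2-2\operatorname{Re}x^*Xv\ge0.\tag{5}$$
*Then $S$ has a contractive realization of size*
$$(d_1,\ d_2-\deg\mathcal X+\operatorname{pol}X),$$
*where poles of $X$ are counted from $\mathcal X$ to $\mathcal X^\dagger$. If equality always holds in (5), the realization can be taken isometric.*

*Proof.* Taking $u=0$ gives $A^*X+XA\le-C^*C$. By stability and observability, $X(\lambda)>0$ for generic $\lambda$.

Since $\mathbb C[\lambda]$ is a principal ideal domain, we may choose coordinates in which $\mathcal X_a=\mathcal O_a^d$ for all finite $a$. Choose a scalar polynomial $q$ without zeros in $\mathbb D$ such that $q^*qX$ is a Laurent polynomial. Applying (F3) and dividing by $q$ gives $X=G^*G$, with $G$ square, rational, and holomorphic and invertible on $\mathbb D$.

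We count the poles of $G$ from $\mathcal X$ to $\mathcal O^d$.

- There are none in $\mathbb D$.
- There are none at $a\in\mathbb T$. For a generator $x=F_\beta u$ of $\mathcal X_a$, inequality (5) with $v=\beta x$ gives $2\beta|Gx|^2\le|u|^2$ on $\mathbb T$ near $a$.
- Outside $\overline{\mathbb D}$, the matrix $G^*$ is an isomorphism $\mathcal O_a^d\to\mathcal X_a^\dagger$. So $\operatorname{pol}_aG=\operatorname{pol}_aX$ there.

Since $X=X^*$, we have $\operatorname{pol}_aX=\operatorname{pol}_{1/\bar a}X$. Thus $2\operatorname{pol}G\le\operatorname{pol}X$.

With $c=(2\alpha)^{-1/2}$, define a matrix $U$ over $K$ by
$$U\begin{pmatrix}u\\ cG(v-\alpha x)\end{pmatrix}=\begin{pmatrix}y\\ cG(v+\alpha x)\end{pmatrix},\qquad(u,y,x,v)\in W.\tag{6}$$
By (4), $U$ is well defined and has no poles in $\mathbb D$. By (5) it is contractive on $\mathbb T$, and isometric there in the case of equality.

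The elements of $\mathcal W$ with $Gx,Gv\in\mathcal O^d$ form a bundle of index at most $2\operatorname{pol}G$. Formula (6) embeds this bundle, with full rank, in $\mathcal O^{N+M+2d}\cap\operatorname{graph}U$. By (1) and (3), the McMillan degree $r$ of $U$ satisfies
$$r\le-\deg\mathcal W+2\operatorname{pol}G\le d_2-\deg\mathcal X+\operatorname{pol}X.$$

By (F1), there are a contraction $T$ (an isometry in the case of equality) and a function $\Xi(\lambda)$ with $r$ rows such that $T\binom{I}{\lambda\Xi}=\binom U\Xi$. Put $\zeta=(s-\alpha)/(s+\alpha)$ and $\Gamma=c(s+\alpha)GF_s$. Taking $x=F_su$ and $v=sx$ in (6) gives $U\binom I{\zeta\Gamma}=\binom S\Gamma$. With $\Gamma'=\Xi\binom I{\zeta\Gamma}$ we obtain
$$T\begin{pmatrix}I\\ \zeta\Gamma\\ \lambda\Gamma'\end{pmatrix}=\begin{pmatrix}S\\ \Gamma\\ \Gamma'\end{pmatrix}.$$
Eliminating $\Gamma$ and $\Gamma'$ gives a realization of size $(d,r)$ in the variables $(\zeta,\lambda)$. Since $\zeta$ is a disk automorphism of $z_1$, (F2) finishes the proof. ∎

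## 4. Proof of Theorem A

**Part 1.** The equation $A^*X+XA=-C^*C$ is uniquely solvable for generic $\lambda$. It therefore has a unique solution over $K$, and $X=X^*$.

Fix a generic $\lambda$. Since $D^*D=I$, the left side of (5) equals $-2\operatorname{Re}u^*Lx$, where $L=D^*C+B^*X$. It vanishes when $x=F_su$ and $v=sx$ with $s$ imaginary, because $S$ is iso-inner. So $LF_s$ is skew-Hermitian on the imaginary axis. It is also holomorphic on the closed right half-plane and zero at infinity. Reflection and Liouville's theorem give $LF_s\equiv0$, and controllability gives $L=0$. Thus (5) holds with equality.

Polarize this equality and apply it to generators $x_1=F_\beta u_1\in\mathcal X_{1/\bar a}$ and $x_2=F_\gamma u_2\in\mathcal X_a$. The result is
$$(\beta+\gamma)\,x_1^*Xx_2=u_1^*u_2-y_1^*y_2\in\mathcal O_a.$$
Hence $\operatorname{pol}X=0$. Proposition 2 and Lemma 1 give an isometric realization of size $(d_1,d_2+d_1d_2)$.

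**Part 2.** We complete $S$ to an inner function using a block Householder reflection. Write $S=\binom{S_0}{S_1}$ with $S_0$ square, and put $Z=I-S_0$. After multiplying $S$ by a unimodular constant, $Z(0)$ is invertible. Hurwitz's theorem, applied to $\det(I-\rho S_0)$ as $\rho\uparrow1$, shows that $Z$ is invertible throughout $\mathbb D^2$.

Put $p=m_\emptyset$, $q=p\det Z$ and $w=qS_1Z^{-1}$. Neither $p$ nor $q$ vanishes in $\mathbb D^2$. By Cramer's rule, $q$ and the entries of $w$ are linear combinations of the $m_I$. So on $\mathbb T^2$ the functions $\tilde p,\tilde q,\tilde w$ defined by $\tilde f=z_1^{d_1}z_2^{d_2}f^*$ are polynomials. Let $\theta=\tilde q/q$.

Let $E=\binom{I_N}0$, $E'=\binom0{I_k}$ and $Y=S-E$. Almost everywhere on $\mathbb T^2$ we have $Y^*Y=Z+Z^*$ and $Y^*E=-Z^*$. These identities show that $R=I-Y(Z^*)^{-1}Y^*$ is unitary and that
$$RE=S,\qquad RE'=E'-Y(S_1Z^{-1})^*,\qquad \det R=(-1)^N\frac{\det Z}{\overline{\det Z}}.$$
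Consequently
$$\Phi=R\,(I_N\oplus\theta I_k)=\big(\,S,\ \ \theta E'-Y\tilde w/q\,\big)$$
extends to a rational inner function. Its determinant is $(-1)^N\theta^{k-1}\tilde p/p$, which has bidegree at most $(kd_1,kd_2)$. Apply (F4) and delete the last $k$ input columns of the unitary.

**Part 3.** Let $S$ be the normalized column of all nonconstant monomials of bidegree at most $(d_1,d_2)$. It is iso-inner, vanishes at $0$, and has $d_1d_2+d_1+d_2$ linearly independent entries. In any realization, these entries lie in the span of the $r_1+r_2$ entries of $\Delta(I-T_{22}\Delta)^{-1}T_{21}$. This proves optimality.

In particular, $(z_1,z_2,z_1z_2)^t/\sqrt3$ has no realization of size $(1,1)$. Adding zero rows and an identity summand gives an example for every $M-N\ge2$. For $M-N\le1$, use part 2 or Kummert's theorem. ∎

## 5. Proof of Theorem B

By the closure property in §2, we may replace $S$ by nearby Schur functions of the same bidegree. In particular, we may assume $\|S\|_\infty<1$. We use the classical correspondence between Riccati equations and invariant subspaces [LR], working over $K$.

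### Step 1. The Hamiltonian

Let $W^\dagger$ be the space of solutions $(u,y,\xi,\eta)$ of
$$u=D^*y+B^*\xi,\qquad \eta=-A^*\xi-C^*y.\tag{7}$$
For $(u_1,y_1,\xi,\eta)\in W^\dagger$ and $(u_2,y_2,x,v)\in W$, substitution gives
$$u_1^*u_2-y_1^*y_2-\xi^*v-\eta^*x=0.\tag{8}$$
By a dimension count, $W^\dagger$ is the annihilator of $W$ under this pairing.

Since $I-D^*D$ is invertible, each pair $(x,\xi)$ determines a unique joint solution of (2) and (7). Define $H$ on $K^{2d}$ by $H(x,\xi)=(v,\eta)$. By (8), $H$ is skew-adjoint for the nondegenerate form
$$\omega\big((x_1,\xi_1),(x_2,\xi_2)\big)=\xi_1^*x_2-x_1^*\xi_2.$$

For generic $\lambda$, the matrix $H(\lambda)$ has no imaginary eigenvalue. Indeed, suppose $(v,\eta)=s(x,\xi)$ with $s$ imaginary. Then $y=S(s,\lambda)u$, while (8) gives $|u|=|y|$. Hence $u=0$ and $y=0$, and stability of $A(\lambda)$ gives $x=\xi=0$.

### Step 2. Reduction to simple spectrum

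We may assume that the Hamiltonians of both $S$ and $S^t$ have squarefree characteristic polynomials. To see this, fix a generic $\lambda_0$.

At $\lambda_0$, the matrix $A+BLC$ has simple spectrum for almost every constant $L$ (compare [DW]). For a proof, consider the map $(L,\mu,x)\mapsto(A+BLC-\mu)x$ on $x\ne0$. At a zero of this map, observability gives $Cx\ne0$. The range of the derivative then contains $\operatorname{ran}B+\operatorname{ran}(A+BLC-\mu)$, which is $\mathbb C^d$ by controllability. By the parametric form of Sard's theorem, for almost every $L$ every eigenpair satisfies $\operatorname{ran}(A+BLC-\mu)+\mathbb Cx=\mathbb C^d$. This says that $\mu$ is algebraically simple.

The function $S(I-LS)^{-1}$ has the same bidegree as $S$, since the two graphs differ by a constant invertible map. Its state matrix is $A+B(I-LD)^{-1}LC$, and $L\mapsto(I-LD(\lambda_0))^{-1}L$ is a local diffeomorphism at $0$. So an arbitrarily small perturbation makes the spectrum of $A(\lambda_0)$ simple.

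Now replace $(C,D)$ by $(cC,cD)$ with $c$ real. At $c=0$, the matrix $H(\lambda_0)$ is block triangular with diagonal blocks $A(\lambda_0)$ and $-A(\lambda_0)^*$, so its spectrum is simple. Its discriminant is rational in $c$, hence nonzero for all but finitely many $c\in(0,1)$. The same argument applies to $cS^t$. Choose $c$ close to $1$.

### Step 3. The poles of the Hamiltonian

Let $\mathcal H=\mathcal X\oplus\mathcal X^\dagger$, a bundle of degree $0$. We claim that, relative to $\mathcal H$,
$$\operatorname{pol}H\le2d_2.\tag{9}$$

Put $\mathcal W^\dagger=W^\dagger\cap(\mathcal O^{N+M}\oplus\mathcal X^\dagger\oplus\mathcal X^\dagger)$. By (8), this is the conjugate dual of $(\mathcal O^{N+M}\oplus\mathcal X\oplus\mathcal X)/\mathcal W$. So its degree is $\deg\mathcal W-2\deg\mathcal X$. By (3), $\deg(\mathcal W\oplus\mathcal W^\dagger)\ge-2d_2$.

The pairs in $\mathcal W\oplus\mathcal W^\dagger$ with equal $(u,y)$ form the kernel of a map to $\mathcal O^{N+M}$. This kernel therefore also has degree at least $-2d_2$. It embeds with full rank in $(\mathcal H\oplus\mathcal H)\cap\operatorname{graph}H$. Now (1) gives (9).

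### Step 4. Writing $-1$ as a norm

Let $b\mapsto b^\sharp$ be the $\omega$-adjoint on the commutative algebra $K[H]$. It extends $*$ on $K$, and $H^\sharp=-H$.

**Lemma 3.** *There is $J\in K[H]$ with $J^\sharp J=-1$ and, relative to $\mathcal H$, $\operatorname{pol}J\le(2d-1)\operatorname{pol}H$.*

*Proof.* Put $n=2d$. By Step 2, $K[H]$ is the algebra of meromorphic functions on a compact Riemann surface $Y=\bigsqcup Y_i$. Let $g_i$ be the genus of $Y_i$, and let $n_i$ be the degree of $\lambda$ on $Y_i$.

We have $b^\sharp=\overline{b\circ\sigma}$ for an antiholomorphic involution $\sigma$ covering $\lambda\mapsto1/\bar\lambda$. Fixed points of such an involution are never isolated. A fixed point would therefore give an imaginary eigenvalue of $H(\lambda)$ for infinitely many $\lambda\in\mathbb T$. By Step 1, $\sigma$ has no fixed points.

*Construction of $J$.* On two components exchanged by $\sigma$, let $J$ be $1$ and $-1$ respectively.

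On an invariant component $Y_i$ we have $n_i\ge2$, because $\sigma$ acts freely on the fibres over $\mathbb T$. By (F5), there is $f$ on $Y_i$ with $f^\sharp f=-1$. Its divisor is $\sigma P-P$, where $P$ is its polar divisor. Add to $P$ an integer multiple of a pair of conjugate points so that $\deg P\in\{g_i,g_i+1\}$. This does not change $\sigma P-P$. By Riemann–Roch, some $h\ne0$ makes $P'=P+\operatorname{div}h$ effective. Set $J=fh^\sharp/h$. Then $J^\sharp J=-1$ and $\operatorname{div}J=\sigma P'-P'$, so $J$ has at most $g_i+1$ poles on $Y_i$.

In both cases $J$ has at most $g_i-1+n_i$ poles on $Y_i$. Let $\widetilde{\mathcal R}_a\subset K[H]$ consist of the functions regular at all points above $a$. The bundle $\widetilde{\mathcal R}$ is the direct image of the structure sheaf of $Y$. By Riemann–Roch its degree is $\sum_i(1-g_i-n_i)$. So $J$ has at most $-\deg\widetilde{\mathcal R}$ poles on $Y$.

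*Comparison with $\mathcal H$.* Put $\mathcal R_a=\{b\in K[H]:b\mathcal H_a\subset\mathcal H_a\}$. Its elements are integral over $\mathcal O_a$, so $\mathcal R\subset\widetilde{\mathcal R}$. Let $\widetilde{\mathcal H}=\widetilde{\mathcal R}\mathcal H$.

The space $K^n$ is free of rank one over $K[H]$, and $\widetilde{\mathcal R}_a$ is a finite product of semilocal principal ideal domains. So $\widetilde{\mathcal H}_a$ is free of rank one over $\widetilde{\mathcal R}_a$. Its non-generators form the union of the finitely many subspaces $\mathfrak m\widetilde{\mathcal H}_a$, with $\mathfrak m$ maximal. None of these contains the complex vector space $\mathcal H_a$. Hence some generator $e$ lies in $\mathcal H_a$, and
$$\mathcal R_ae\subset\mathcal H_a\subset\widetilde{\mathcal H}_a=\widetilde{\mathcal R}_ae.$$
The index $[J\widetilde{\mathcal H}+\widetilde{\mathcal H}:\widetilde{\mathcal H}]$ is the number of poles of $J$ on $Y$. Therefore
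$$\operatorname{pol}J\le[J\widetilde{\mathcal H}+\widetilde{\mathcal H}:\widetilde{\mathcal H}]+[\widetilde{\mathcal H}:\mathcal H]\le-\deg\widetilde{\mathcal R}+[\widetilde{\mathcal R}:\mathcal R]=-\deg\mathcal R.$$

*The degree of $\mathcal R$.* Write $\operatorname{adj}(tI-H)=\sum_{j=0}^{n-1}b_jt^{n-1-j}$. Each $b_j$ is a monic polynomial of degree $j$ in $H$, so the $b_j$ form a basis of $K[H]$. In any basis of $K^n$, the entries of $b_j$ are integer combinations of minors of $H$.

Let $\mathcal L$ be the line bundle of functions vanishing at each $a$ to order at least $\operatorname{pol}_aH$. Then $\mathcal R\supset\mathcal Ob_0\oplus\bigoplus_{j\ge1}\mathcal Lb_j$. Hence $\deg\mathcal R\ge-(n-1)\operatorname{pol}H$. ∎

### Step 5. Solving the inequality

Consider the doubled system $S\oplus S$, with Hamiltonian $H\oplus H$ and form $\omega\oplus\omega$. The graph $\mathsf L$ of $J$ is invariant and has dimension $2d$. The form vanishes on $\mathsf L$ because $J^\sharp J=-1$. In the next two paragraphs all symbols refer to the doubled system, so $x,\xi\in K^{2d}$.

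Suppose $(0,\xi)\in\mathsf L$, and let $(v,\eta)\in\mathsf L$ be its image under the Hamiltonian. Since the form vanishes on $\mathsf L$, we have $\xi^*v=0$. Then (8) gives $u^*u=y^*y$. As $y=Du$, both $u$ and $y$ vanish. Hence $B^*\xi=0$ and $(v,\eta)=(0,-A^*\xi)$. The space of such $\xi$ is thus $A^*$-invariant and contained in $\ker B^*$, so it is zero by controllability. Therefore $\mathsf L=\{(x,\widehat Xx)\}$ for a matrix $\widehat X$. The vanishing of the form says that $\widehat X=\widehat X^*$.

Fix a generic $\lambda$ and a complex vector $x$. By invariance, there is a solution $w_0=(u_0,y_0,x,v_0)$ of (2) such that $(u_0,y_0,\widehat Xx,\widehat Xv_0)$ solves (7). By (8), $w_0$ lies in the kernel of the Hermitian form (5) built from $\widehat X$. Any solution of (2) with the same $x$ has the form $w_0+(u,Du,0,Bu)$. The value of the form there is $|u|^2-|Du|^2\ge0$. So $\widehat X$ satisfies (5).

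Setting the variables of the second copy to zero shows that the upper left $d\times d$ block $X$ of $\widehat X$ satisfies (5) for $S$.

Now compute the degree of $\mathsf L\cap(\mathcal H\oplus\mathcal H)$ by (1), once as the graph of $J$ and once as the graph of $\widehat X$. This gives
$$-\operatorname{pol}J=2\deg\mathcal X-\operatorname{pol}\widehat X.$$
By Lemma 3 and (9),
$$\operatorname{pol}X\le\operatorname{pol}\widehat X\le2\deg\mathcal X+(4d_1-2)d_2.$$
Proposition 2 now gives a contractive realization of size
$$\big(d_1,\ (4d_1-1)d_2+\deg\mathcal X\big).$$

Transposition preserves contractive realizations and their sizes. By Lemma 1 we may assume $\deg\mathcal X\le0$, after replacing $S$ by $S^t$ if necessary. If $\min(M,N)=1$, we may instead assume $N=1$ and $\deg\mathcal X=-d_1d_2$. This proves Theorem B. ∎

## 6. Proof of Theorem C

From now on use coordinates $z_j=(x_j-i)/(x_j+i)$. The disk corresponds to the upper half-plane $\mathbb H$, and $\mathbb T\setminus\{1\}$ corresponds to $\mathbb R$.

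Suppose a scalar polynomial $S$ has a contractive realization $T$. Put
$$q_T(x)=\det\big(I-T_{22}\Delta(z)\big)\prod_j(x_j+i)^{r_j}.$$
This polynomial has no zeros in the product of upper half-planes. With $F_0$ as in (F2), the entries of $q_TF_0$ are polynomials of degree at most $r_j$ in $x_j$. Restricting (F2) to the torus shows that, for real $x$,
$$|q_T|^2(1-|S|^2)\ \text{ is a sum of squares of real polynomials of degree at most }\textstyle\sum_j r_j.\tag{10}$$

**Lemma 4.** *Let $T$ be a contraction. If $q_T$ vanishes at points $a_1,\dots,a_P\in\mathbb R^2$ that increase strictly in both coordinates, then $r_1+r_2\ge P$.*

*Proof.* The real diagonal matrices $\Lambda_j=\Delta(a_j)$ increase strictly. There are vectors $e_j\ne0$ with
$$T_{22}(\Lambda_j-i)e_j=(\Lambda_j+i)e_j.$$
The two vectors $(\Lambda_j\pm i)e_j$ have equal norm. So $(\Lambda_j-i)e_j$ lies in $\ker(I-T_{22}^*T_{22})$, where $T_{22}$ preserves inner products. Expanding these inner products gives
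$$\langle\Lambda_je_j,e_k\rangle=\langle e_j,\Lambda_ke_k\rangle.$$

Let $\Pi$ be the orthogonal projection onto $V=\operatorname{span}\{e_j\}$. By the last identity, $Le_j=\Pi\Lambda_je_j$ gives a well-defined self-adjoint operator on $V$. The operators $L-\Pi\Lambda_j|_V$ are singular and strictly decreasing. By induction, the $j$th has at least $j$ nonpositive eigenvalues. Hence $\dim V\ge P$. ∎

We now force $q_T$ to vanish, in a limit, along a long increasing chain. Write $(x,y)$ for $(x_1,x_2)$. Put $f=y-x^m$. Choose a real polynomial $g$ of bidegree at most $(m,n-1)$ with
$$g(x,x^m)=\prod_{j=1}^{mn}(x-j).$$
This is possible because the numbers $k+ml$, with $0\le k\le m$ and $0\le l\le n-1$, cover $0,\dots,mn$. The points $a_j=(j,j^m)$, $1\le j\le mn$, increase in both coordinates. At each of them $f=g=0$, and $df,dg$ are independent.

Motzkin's polynomial $\mathsf M(X,Y)=X^4Y^2+X^2Y^4+1-3X^2Y^2$ is nonnegative but is not a sum of squares. For $0<\varepsilon\le1$ put
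$$h_\varepsilon=c\,\frac{\varepsilon^6\,\mathsf M(f/\varepsilon,g/\varepsilon)}{(1+x^2)^{3m}(1+y^2)^{2n}}.$$
The numerator has bidegree at most $(6m,4n)$, and its coefficients are bounded in $\varepsilon$. So $h_\varepsilon$ is a real trigonometric polynomial of degree at most $(3m,2n)$, and we can fix $c>0$ with $0\le h_\varepsilon\le1$ for all $\varepsilon$. Then
$$S_\varepsilon=z_1^{3m}z_2^{2n}(1-h_\varepsilon)$$
is a polynomial Schur function of bidegree at most $(6m,4n)$. On $\mathbb T^2$ it satisfies $1-|S_\varepsilon|^2=h_\varepsilon(2-h_\varepsilon)$.

Suppose every $S_\varepsilon$ has a contractive realization $T_\varepsilon$ of dimension less than $mn$. Along a sequence $\varepsilon\to0$, the size is constant and $T_\varepsilon$ converges to a contraction $T$.

Substitute $(x,y)=a_j+\varepsilon\xi$ in (10) and divide by $\varepsilon^6$. The resulting sums of squares in $\xi\in\mathbb R^2$ have bounded degree. They converge to a positive multiple of
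$$|q_T(a_j)|^2\,\mathsf M\big(df(a_j)\xi,\ dg(a_j)\xi\big).$$
This limit must be a sum of squares, so $q_T(a_j)=0$ for every $j$. That contradicts Lemma 4.

Thus some $S_\varepsilon$ has no contractive realization of dimension less than $mn$. By the closure property in §2, the same holds for $\rho S_\varepsilon$ when $\rho<1$ is close to $1$. ∎

## 7. Proof of Theorem D

Define
$$a(w,x)=x^2(x^2-w)^2(2x^2+3w),\qquad b(w,y)=4w^2(y^2-w)^2,\qquad t=a+b.$$
Let $\nu(w)=4\min(w,0)^4$. Then
$$a\ge-\nu(w),\qquad b\ge\nu(w).\tag{11}$$
Only the first inequality for $w=-\mu<0$ needs checking, and there
$$a+4\mu^4=(x^2-\mu)^2(2x^4+5\mu x^2+4\mu^2).$$
In particular, $t\ge0$.

**The polynomial $t$ is not a sum of squares.** Suppose $t=\sum g_k^2$. For the weights $(2,1,1)$ on $(w,x,y)$, the polynomial $t$ is homogeneous of degree $8$, so each $g_k$ is homogeneous of degree $4$. For the weights $(0,1,2)$, it has degree $8$, so each $g_k$ has degree at most $4$. These two conditions force
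$$g_k=h_k(w,x^2,y^2)+c_kwxy$$
for polynomials $h_k$ and constants $c_k$. Since $t(1,1,\pm1)=0$, every $c_k$ is zero. Setting $w=1$ then shows that $X(X-1)^2(2X+3)+4(Y-1)^2$ is a sum of squares in $X,Y$. But its value at $(-1,1)$ is $-4$.

**The example.** Let $\ell_j=x_j/(1+x_j^2)$, which equals $-\tfrac12\operatorname{Im}z_j$ on $\mathbb T$. Define polynomials by their values on the torus:
$$\varphi=\tfrac12(z_1z_2)^8\big(1-a(\ell_1,\ell_2)\big),\qquad \psi=\tfrac12(z_1z_3)^8\big(1-b(\ell_1,\ell_3)\big),$$
$$S=z_3^8\varphi+z_2^8\psi=(z_1z_2z_3)^8\big(1-\tfrac12t(\ell_1,\ell_2,\ell_3)\big).$$

**Its Agler norm is one.** On $[-\frac12,\frac12]^3$ we have $|a|,|b|\le1$ and $\nu\le\frac14$. Let $O_\pm(z_1)$ be outer functions with $|O_\pm|^2=\frac12(1\pm\nu(\ell_1))$ on $\mathbb T$. They are bounded and have bounded inverses. By (11), $\varphi/O_+^2$ and $\psi/O_-^2$ are holomorphic functions of two variables bounded by one. Now
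$$S=\begin{pmatrix}O_+&O_-\end{pmatrix}\begin{pmatrix}z_3^8\,\varphi/O_+^2&0\\0&z_2^8\,\psi/O_-^2\end{pmatrix}\begin{pmatrix}O_+\\O_-\end{pmatrix}.$$
By the inequalities of von Neumann and Andô, each factor is a contraction when evaluated at a commuting triple of strict contractions. Since $S(-1,-1,-1)=1$, the Agler norm is exactly one.

**It has no finite contractive realization.** Suppose $T$ is one. By (10), $|q_T|^2\,t(\ell)\,(1-t(\ell)/4)$ is a sum of squares. Substitute $(x_1,x_2,x_3)=(\varepsilon^2w,\varepsilon x,\varepsilon y)$ and take the leading term as $\varepsilon\to0$. We find that $|q_0|^2t$ is a sum of squares, where $q_0\ne0$ is the lowest part of $q_T$ for the weights $(2,1,1)$. By Hurwitz's theorem, $q_0$ has no zeros in $\mathbb H^3$.

If two different powers of $w$ occurred in $q_0$, it would have a zero with $x,y>0$ and $w\ne0$. By homogeneity, $(e^{2i\theta}w,e^{i\theta}x,e^{i\theta}y)$ would be a zero for every $\theta$. This point lies in $\mathbb H^3$ for a suitable $\theta\in(0,\pi)$, which is impossible. So $q_0$ is a power of $w$ times a binary form in $x,y$.

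A factor $x-cy$ with $c$ nonreal has zeros in $\mathbb H^2$. Hence $q_0$ is a constant times a product of real linear forms. The square of a real linear form can be cancelled from a sum of squares, since every summand vanishes on its hyperplane. Therefore $t$ is a sum of squares, a contradiction. ∎
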